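\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{result}{Result}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\TG}{T_{\mathrm{GLS}}}
\newcommand{\TO}{T_{\mathrm{OLS}}}

\begin{document}

\title{The exact size of O'Brien's generalized least squares test for multiple endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Brien's generalized and ordinary least squares (GLS and OLS) tests are
standard tools for combining $m$ normally distributed endpoints into one
test of a treatment effect. Their null distributions depend on the unknown
correlations, and since 1984 they have been calibrated by approximate
degrees of freedom rules. In this paper we determine the largest Type~I
error rate of the GLS test over all covariance matrices. With $\nu$ error
degrees of freedom and critical value $c$, it equals an explicit
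one-dimensional integral whenever $\nu-m\ge m(m-1)(1+c^2/\nu)^2$, and
always when $m=2$. For all other $\nu>m$ the same formula holds up to an
explicit error that is exponentially small in $\nu/m$. The OLS test
behaves differently. Under nonnegative correlations, independence is least
favorable to second order, uniformly in $m$. Without that restriction, and
with three or more endpoints, its size exceeds the nominal level by an
amount of exact order $\nu^{-1/2}$. The results give critical values with
guaranteed level for the GLS test and show when the existing rules fail.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The benefit of a treatment is often spread over several correlated
endpoints, none of which is decisive alone. O'Brien \cite{obrien} proposed
two parametric global tests for this situation, both directed at
alternatives with the same standardized effect on each endpoint. The OLS
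test sums the individual $t$-statistics. The GLS test weights them by the
contrast that would be optimal if the estimated correlation matrix were the
true one. Both were developed further in \cite{pocock,tang} and are widely
used in clinical trials; see \cite{dallow} for practical aspects.

The null distributions of the two statistics depend on the $m(m-1)/2$
unknown correlations. Work on this difficulty falls into two groups. The
first keeps the statistics and approximates their distributions by
$t$-distributions. O'Brien suggested $n_1+n_2-2m$ degrees of freedom for
two groups of sizes $n_1$ and $n_2$, and Logan and Tamhane \cite{logan}
proposed another rule for the OLS test. These rules are supported by
simulations at selected correlation matrices, which also indicate that the
GLS test can be liberal. The second group changes the statistics. L\"auter
\cite{lauter} and L\"auter, Glimm and Kropf \cite{lgk} obtained exact
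$t$-tests by computing the weights from the total, rather than the
within-group, sums of products. To our knowledge, the size of the original
tests, that is, their largest Type~I error rate over the nuisance
parameters, has not been determined.

We find this size for the GLS test. The least favorable distribution turns
out to be the one that arises when the direction of the alternative is a
known vector, which is familiar from covariance adjustment \cite{rao} and
adaptive signal detection \cite{reed,robey}. O'Brien's direction is the
vector of estimated standard deviations, so it depends on the same Wishart
matrix as the weights. The main task is to show that this dependence cannot
increase the error rate. As in \cite{lauter,lgk}, we condition on the total
sums of products. We then use a rotation of the data that reduces the
problem to one dimension, whatever the number of endpoints.

Section~\ref{sec:setup} introduces the tests. Sections~\ref{sec:gls}
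and~\ref{sec:ols} state the results for the GLS and OLS tests, and
Section~\ref{sec:appl} applies them to the choice of critical values. All
proofs are in the appendices.

\section{Global tests with estimated contrasts}
\label{sec:setup}

\subsection{Setting, notation and assumptions}

Let $m\ge2$. We assume that, under the null hypothesis of no treatment effect,
\begin{equation}
\label{eq:model}
Z\sim N_m(0,\Sigma),\qquad W\sim\mathrm{Wishart}_m(\nu,\Sigma)
\end{equation}
are independent, with $\Sigma$ positive definite and unknown. In a parallel
group trial, $Z$ is the difference of the mean vectors divided by
$(1/n_1+1/n_2)^{1/2}$, $W$ is the within-group matrix of sums of products,
and $\nu=n_1+n_2-2$. The model also covers any single contrast in a
multivariate normal linear model, such as a covariate-adjusted difference
or a trend across doses.

Write $s_k=W_{kk}^{1/2}$, $t_k=\sqrt\nu Z_k/s_k$ and
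$R_{kl}=W_{kl}/(s_ks_l)$. With $s=(s_k)$ and $t=(t_k)$, the statistics are
\begin{equation}
\label{eq:stat}
\TG=\frac{\bone'R^{-1}t}{\sqrt{\bone'R^{-1}\bone}}
=\sqrt\nu\,\frac{s'W^{-1}Z}{\sqrt{s'W^{-1}s}},
\qquad
\TO=\frac{\bone't}{\sqrt{\bone'R\bone}} .
\end{equation}
We require $\nu\ge m$ for the first and $\nu\ge2$ for the second. The tests
reject when the statistic exceeds a constant $c>0$. Both null distributions
are symmetric, so two-sided error rates are obtained by doubling. We write
$\mathrm t_\nu$ for a Student variable, and $\phi$ and $\bar\Phi$ for the
standard normal density and upper tail.

\subsection{A reference distribution}

Let $L\sim\Beta((\nu-m+2)/2,(m-1)/2)$ be independent of
$\mathrm t_{\nu-m+1}$, and define
\begin{equation}
\label{eq:ref}
T^*=\mathrm t_{\nu-m+1}\sqrt{\frac{\nu}{(\nu-m+1)L}},
\qquad \pi^*(c)=P(T^*>c).
\end{equation}
Thus $\pi^*(c)$ is a Student tail probability averaged over a beta
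distribution. If $s$ in \eqref{eq:stat} is replaced by any fixed nonzero
vector, the GLS statistic has the distribution of $T^*$ for every $\Sigma$;
compare \cite{rao,reed,robey}. Appendix~\ref{app:ref} gives a short
derivation.

\section{Size of the GLS test}
\label{sec:gls}

\subsection{Finite sample results}
\label{ssec:finite}

\begin{result}
\label{res:exact}
Suppose that
\begin{equation}
\label{eq:cond}
\nu-m\ \ge\ m(m-1)\,(1+c^2/\nu)^2 .
\end{equation}
Then
\[
\sup_{\Sigma}P_\Sigma(\TG>c)=\pi^*(c).
\]
For $m\ge3$ and any $\rho_0<1$, the supremum is unchanged if all
correlations are required to be at least $\rho_0$.
\end{result}

Knowing that the endpoints are positively correlated therefore does not
permit a smaller critical value once there are three of them. When
\eqref{eq:cond} fails, the formula remains accurate as long as $\nu/m$ is
not small.

\begin{result}
\label{res:general}
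For all $\nu>m$ and $c>0$,
\begin{equation}
\label{eq:general}
0\ \le\ \sup_{\Sigma}P_\Sigma(\TG>c)-\pi^*(c)\ \le\
\frac{\pi\,m(m-1)}{2(\nu-m)(\nu-2)}\Bigl(1+\frac1m\Bigr)^{1-\nu/2}.
\end{equation}
\end{result}

Both results are proved in Appendix~\ref{app:gls}. The upper bounds hold
conditionally on $W+ZZ'$.

\subsection{Two endpoints}
\label{ssec:two}

For $m=2$ the two statistics in \eqref{eq:stat} coincide, and we denote
them by $T$. No condition on $c$ is needed in this case.

\begin{result}
\label{res:two}
Let $m=2$, $\nu\ge2$ and $c>0$. Then $P(T>c)$ is strictly decreasing in the
correlation $\rho$. It tends to $\pi^*(c)$ as $\rho\to-1$ and to
$P(\mathrm t_\nu>c)$ as $\rho\to1$. Over $\rho\ge0$ its maximum is
$E\,\bar\Phi(c\sqrt{XB_1B_2/\nu})$, where $X\sim\chi^2_{2\nu}$,
$B_1\sim\Beta(\nu/2,1/2)$ and $B_2\sim\Beta((\nu-1)/2,(\nu-1)/2)$ are
independent.
\end{result}

The proof is in Appendix~\ref{app:two}.

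\section{Size of the OLS test}
\label{sec:ols}

For $m\ge3$ our results on the OLS test are asymptotic in $\nu$, but
uniform over the correlations $\rho_{kl}$ of $\Sigma$. Let
$r_k=\sum_l\rho_{kl}$ and $\eta=\sum_kr_k^3/(\sum_kr_k)^2$.

\begin{result}
\label{res:ols}
(a) There is an absolute constant $C$ such that, for all $m$, $\nu$, $c$
and all $\Sigma$ with nonnegative correlations,
\begin{equation}
\label{eq:ols}
\Bigl|P_\Sigma(\TO>c)-P(\mathrm t_\nu>c)-\frac{c\,\phi(c)(1-\eta)}{\nu}\Bigr|
\le C\nu^{-3/2}.
\end{equation}
For these matrices $\eta\ge1/m$, with equality only for independent
endpoints.

(b) Fix $m\ge3$ and $c>0$. There are constants $C_1,C_2>0$ such that, for
all large $\nu$,
\[
C_1\nu^{-1/2}\le\sup_\Sigma P_\Sigma(\TO>c)-\bar\Phi(c)\le C_2\nu^{-1/2}.
\]
\end{result}

The proof is in Appendix~\ref{app:ols}. Since
$\pi^*(c)-\bar\Phi(c)=O(1/\nu)$, part (b) shows that Result~\ref{res:exact}
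does not extend to the OLS test. In the worst case, the simpler statistic
converges to its normal limit more slowly.

\section{Applications}
\label{sec:appl}

\subsection{Critical values for the GLS test}

Let $c_\alpha$ solve $\pi^*(c_\alpha)=\alpha<1/2$. If \eqref{eq:cond} holds
at $c_\alpha$, the test that rejects for $\TG>c_\alpha$ has size exactly
$\alpha$, and no smaller constant is valid. Table~\ref{tab:nu} shows that
modest samples suffice. With many endpoints one can use \eqref{eq:general}
instead. For $m=20$ and $\nu=300$ its right side is below $10^{-5}$.

\begin{table}[h]
\centering
\begin{tabular}{|l|ccccc|}
\hline
Endpoints $m$ & 3 & 4 & 5 & 6 & 10\\ \hline
Degrees of freedom $\nu$ & 18 & 26 & 37 & 49 & 115\\ \hline
\end{tabular}
\caption{Smallest $\nu$ for which \eqref{eq:cond} holds for every $c\le3$.}
\label{tab:nu}
\end{table}

Write $\pi^*(c)=E\,\bar\Phi(c\sqrt Q)$ with $Q=L\chi^2_{\nu-m+1}/\nu$. For
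fixed $m$, $Q$ has mean $1-2(m-1)/\nu+O(\nu^{-2})$, variance
$2/\nu+O(\nu^{-2})$ and $E|Q-1|^3=O(\nu^{-3/2})$. A Taylor expansion gives
\[
\pi^*(c)=P(\mathrm t_\nu>c)+\frac{(m-1)\,c\,\phi(c)}{\nu}+O(\nu^{-3/2}).
\]
O'Brien's reduction of the degrees of freedom to $\nu+2-2m$ changes the
tail probability only by $O(\nu^{-2})$. With $z=\bar\Phi^{-1}(\alpha)$, his
GLS test therefore has size $\alpha+(m-1)z\phi(z)/\nu+O(\nu^{-3/2})$. For
five endpoints, 50 patients per group and $\alpha=0.025$, the first two
terms add up to about $0.030$.

\subsection{Degrees of freedom rules for the OLS test}

Suppose that all correlations are nonnegative. By \eqref{eq:ols},
multiplying the upper $\alpha$ quantile of $\mathrm t_\nu$ by
$1+(1-1/m)/\nu$ gives size $\alpha+O(\nu^{-3/2})$, uniformly in $m$. The
rule of \cite{logan} uses $\nu(1+m^{-2})/2$ degrees of freedom. From
\eqref{eq:ols} and
$P(\mathrm t_\nu>c)=\bar\Phi(c)+\phi(c)(c^3+c)/(4\nu)+O(\nu^{-2})$, its
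size is
\[
\alpha+\frac{z\phi(z)}{\nu}\Bigl(1-\frac1m\Bigr)
\Bigl\{1-\frac{(z^2+1)\,m(m+1)}{4(m^2+1)}\Bigr\}+O(\nu^{-3/2}).
\]
The second-order term is negative for every $m$ when $z^2\ge3$, which
includes $\alpha=0.025$. At $\alpha=0.05$ it is positive exactly when
$m\ge12$. If negative correlations are allowed and $m\ge3$, then by
Result~\ref{res:ols}(b) every critical value of the form $z+O(1/\nu)$ is
liberal for large $\nu$.

\section{Conclusions}

Under \eqref{eq:cond}, the worst case for O'Brien's GLS test is the same as
for a GLS contrast with a known direction. The test can therefore be used
in its original form, with a guaranteed level and a critical value that
requires only a one-dimensional integral.

Two questions remain open. We do not know whether the equality in
Result~\ref{res:exact} holds without \eqref{eq:cond}, and the bound
\eqref{eq:general} is weak when $\nu$ is only a small multiple of $m$. For
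the OLS test with three or more endpoints, we have described the size for
large $\nu$ but have not found its finite sample value.

\appendix

\section{Derivation of the reference distribution}
\label{app:ref}

Throughout, $a=(\nu-m+1)/2$, and $F$ denotes a ratio
$\chi^2_1/\chi^2_{2a+1}$ of independent variables that is independent of
everything else. If $B\sim\Beta(1/2,b)$, then with independent factors
\begin{equation}
\label{eq:beta}
\frac{B}{1-B}\sim\frac{\chi^2_1}{\chi^2_{2b}},\qquad
(1-B)\chi^2_{2b+1}\sim\chi^2_{2b}.
\end{equation}
In particular, for $b=a$ the variables $B/(1-B)$ and $F/(1-B)$ have the
same distribution.

Put $A=W+ZZ'$ and $p=Z'A^{-1}Z$. The joint density of $(Z,A)$ is
proportional to
$\{|A|(1-p)\}^{a-1}\exp\{-\mathrm{tr}(\Sigma^{-1}A)/2\}$. Hence, given
$A$, the vector $Z$ has density proportional to $(1-p)^{a-1}$ on $p<1$.
The distribution of $p$ does not depend on $A$ or $\Sigma$.

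For a nonzero vector $v$, let $T_v=\sqrt\nu\,v'W^{-1}Z/(v'W^{-1}v)^{1/2}$,
$q=v'A^{-1}v$ and $r=v'A^{-1}Z$. The Sherman--Morrison formula gives
$v'W^{-1}Z=r/(1-p)$ and $v'W^{-1}v=q+r^2/(1-p)$, so that
\begin{equation}
\label{eq:Tv}
\frac{T_v^2}{\nu}=\frac{r^2}{(1-p)\{q-(pq-r^2)\}} .
\end{equation}
Now let $v$ be fixed. Given $A$, scale it so that $q=1$. Then $r$ is one
coordinate of the spherically distributed vector $A^{-1/2}Z$. Put
$L=1-p+r^2$ and $B=r^2/L$, so that $1-p=L(1-B)$. The density factorizes,
showing that $L\sim\Beta(a+1/2,(m-1)/2)$ and $B\sim\Beta(1/2,a)$ are
independent. By \eqref{eq:Tv}, $T_v^2/\nu=B/\{(1-B)L\}$. As $T_v$ is
symmetric, \eqref{eq:beta} shows that $T_v\sim T^*$, and also that
\begin{equation}
\label{eq:second}
T^{*2}\sim\frac{\nu F}{1-p}.
\end{equation}

\section{Proof of the results in Section~\ref{ssec:finite}}
\label{app:gls}

\subsection{Reduction to one dimension}
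\label{app:lines}

Condition on $A$. Since $\TG$ is invariant under rescaling of the
endpoints, we may assume $A_{kk}=1$. Then $Z_k=\sin\theta_k$ and
$s_k=\cos\theta_k$, where $\theta$ lies in the cube $(-\pi/2,\pi/2)^m$ and
has density proportional to
\[
(1-p)^{a-1}\prod_k\cos\theta_k\qquad\text{on }\{p<1\}.
\]
We condition further on the line through $\theta$ with direction $\bone$.
Moving along this line by an angle $\omega$ rotates the pair $(Z,s)$ to
$(Z\cos\omega+s\sin\omega,\ s\cos\omega-Z\sin\omega)$. Define $q$ and $r$
as in Appendix~\ref{app:ref} with $v=s$. Then $p+q$ and $pq-r^2$ are
constant on the line, and $p$ is a sinusoid of period $\pi$.

The line meets the cube in an $\omega$-interval of length at most $\pi$.
At both ends $p\ge1$, because $Z_k^2\le p$ by the Cauchy--Schwarz
inequality. The set $\{p<1\}$ therefore meets this segment in a single
interval, centered at a minimum of $p$. We put $\omega=0$ there and denote
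the values at this point by $\theta^0$, $p_0$, $q_0$. At a minimum of $p$
we have $r=0$. Except for the line through the origin, which is a null
set, $0<p_0<1<q_0$. Define
\[
h=\frac{1-p_0}{q_0-p_0}<1,\qquad \varepsilon=\frac{p_0}{q_0}<p_0,\qquad
x=\frac{\sin\omega}{\sqrt h}.
\]
From $p=p_0\cos^2\omega+q_0\sin^2\omega$ and
$r=(q_0-p_0)\sin\omega\cos\omega$ we obtain
\begin{gather*}
1-p=(1-p_0)(1-x^2),\qquad q-p_0q_0=(1-p_0)(q_0-x^2),\\
r^2=(1-p_0)\,x^2\{q_0-x^2-p_0(1-x^2)\}.
\end{gather*}
Substitution in \eqref{eq:Tv} gives
\begin{equation}
\label{eq:Tline}
(1-p_0)\frac{\TG^2}{\nu}=\frac{x^2}{1-x^2}-\frac{p_0x^2}{q_0-x^2}
\ \le\ \frac{x^2}{1-x^2}-\varepsilon x^2 .
\end{equation}
The conditional density of $x$ on $(-1,1)$ is proportional to
\begin{equation}
\label{eq:J}
(1-x^2)^{a-1}J,\qquad J=\frac{\prod_k\cos(\theta^0_k+\omega)}{\cos\omega}.
\end{equation}
The distribution of $x^2$ depends only on the even part $J_e$ of $J$. Put
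$y=(1-p_0)c^2/\nu$. By \eqref{eq:second}, the average over lines of the
conditional probability $P\{F>y(1-x^2)\}$ equals $2\pi^*(c)$. It thus
suffices to compare $P(\TG^2>c^2)$ with this probability on each line.

\subsection{The upper bound in Result~\ref{res:exact}}

Let $M=m(m-1)/2$. We show that (i) $J_e$ cannot grow quickly, and that
(ii) the term $-\varepsilon x^2$ in \eqref{eq:Tline} compensates for its
growth.

\medskip\noindent
(i) \emph{The function $J_e(x)(1-x^2)^{M\varepsilon}$ is nonincreasing on
$[0,1)$.}

In the inner product defined by $A^{-1}$, the vectors $Z$ and $s$ at
$\omega=0$ are orthogonal, with squared norms $p_0$ and $q_0$. The $k$th
column of $A$ is a unit vector, and its inner products with them are
$\sin\theta_k^0$ and $\cos\theta^0_k$. Bessel's inequality gives
$\sin^2\theta_k^0/p_0+\cos^2\theta_k^0/q_0\le1$, that is,
\[
\tan^2\theta_k^0\le\tau^2:=\varepsilon\,\frac{q_0-1}{1-p_0}
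=\varepsilon\,\frac{1-h}{h}.
\]
Up to a positive constant,
$J=\cos^{m-1}\!\omega\,\prod_k(1-\tan\theta^0_k\tan\omega)$. This is affine
in each $\tan\theta_k^0$, so it is a convex combination of the same
functions with every $\tan\theta^0_k$ replaced by $\pm\tau$. It is enough
to treat these. Put $u=\tau\tan\omega$, and note that
$u^2=\varepsilon(1-h)x^2/(1-hx^2)\le\varepsilon x^2<1$. The even parts in
question are
\begin{equation}
\label{eq:extreme}
\cos^{m-1}\!\omega\,(1-u^2)^jC_n(u),\qquad
C_n(u)=\tfrac12\{(1+u)^n+(1-u)^n\},
\end{equation}
with $j\ge0$ and $n=m-2j\ge0$.

For $0\le u<1$, the ratio $\kappa=uC_n'(u)/C_n(u)$ satisfies two bounds.
First, $\kappa\le nu/(1+u)\le m/2\le m-1$. Second,
$\kappa\le n(n-1)u^2\le2M\varepsilon x^2$, by comparing coefficients with
$2i\binom n{2i}\le n(n-1)\binom n{2i-2}$. The derivatives of
$\log\cos\omega$ and $\log u$ with respect to $\log x$ are $-\tan^2\omega$
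and $1+\tan^2\omega$. The derivative of the logarithm of
\eqref{eq:extreme} with respect to $\log x$ is therefore at most
\[
-(m-1)\tan^2\omega+\kappa(1+\tan^2\omega)\le\kappa
\le\frac{2M\varepsilon x^2}{1-x^2},
\]
which proves (i).

\medskip\noindent
(ii) \emph{On each line, $P(\TG^2>c^2)\le P\{F>y(1-x^2)\}$.}

Write $B=x^2$ and $U=B/(1-B)$. The right side of \eqref{eq:Tline} equals
$U-\varepsilon U/(1+U)$, which is strictly increasing in $U$. Let $y_1$ be
the value of $U$ at which it equals $y$. Then
\begin{equation}
\label{eq:y1}
y_1-y=\frac{\varepsilon y_1}{1+y_1},\qquad
y=\frac{y_1(1+y_1-\varepsilon)}{1+y_1},\qquad y_1\le\frac{c^2}{\nu},
\end{equation}
the last because $(1-\varepsilon)y_1\le y\le(1-\varepsilon)c^2/\nu$. It
suffices to show that $Eg(B)\le0$, where
\[
g(B)=1\{U>y_1\}-P\{F>y(1-B)\mid B\}.
\]
Set $b=a-M\varepsilon$, which exceeds $1/2$ by \eqref{eq:cond}. By (i), the
density $\ell$ of $B$ relative to the $\Beta(1/2,b)$ distribution is
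nonincreasing. Moreover, $g\le0$ below the point $B_0$ corresponding to
$U=y_1$, and $g\ge0$ above it. Hence $\ell g\le\ell(B_0)g$, and it is
enough to consider $B\sim\Beta(1/2,b)$.

Let $\psi(z)=P(\chi^2_1>z)$, a convex function, and let
$X\sim\chi^2_{2b}$. By \eqref{eq:beta}, $P(U>y_1)=E\psi(y_1X)$. Split
$\chi^2_{2a+1}$ into independent parts $\chi^2_{2b+1}$ and
$\chi^2_{2M\varepsilon}$. Using \eqref{eq:beta} and $1-B\le1$, then
Jensen's inequality, and then the tangent to $\psi$ at $y_1X$, we get
\begin{align*}
P\{F>y(1-B)\}&\ge E\psi(yX+y\chi^2_{2M\varepsilon})
\ge E\psi(yX+2M\varepsilon y)\\
&\ge E\psi(y_1X)+E\bigl[\,|\psi'(y_1X)|\,\{(y_1-y)X-2M\varepsilon y\}\bigr].
\end{align*}
The weight $|\psi'(y_1X)|$ is proportional to $X^{-1/2}e^{-y_1X/2}$, and
under this weighting $X$ has mean $(2b-1)/(1+y_1)$. By \eqref{eq:y1}, the
last expectation is nonnegative if and only if
$2b-1\ge2M(1+y_1)(1+y_1-\varepsilon)$. Since $2b-1=\nu-m-2M\varepsilon$,
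this reads
\[
\nu-m\ge m(m-1)\{(1+y_1)^2-\varepsilon y_1\},
\]
which follows from \eqref{eq:cond} and \eqref{eq:y1}. This proves (ii).
Averaging over lines and over $A$, and using symmetry, we obtain
$P_\Sigma(\TG>c)\le\pi^*(c)$.

\subsection{The upper bound in Result~\ref{res:general}}

For $b>0$ put $I_b=\int_0^1(1-w^2)^{b-1}dw=\sqrt\pi\,\Gamma(b)/\{2\Gamma(b+1/2)\}$.
The substitution $u^2=x^2+(1-x^2)w^2$ has $du\le(1-x^2)\,dw$, so
\begin{equation}
\label{eq:tail}
\int_x^1(1-u^2)^{b-1}du\le I_b\,(1-x^2)^b,\qquad 0\le x\le1 .
\end{equation}
Fix a line, and define
\[
D(x)=1\Bigl\{\frac{x^2}{1-x^2}>y\Bigr\}-P\{F>y(1-x^2)\},\qquad
S(x)=\int_x^1(1-u^2)^{a-1}D(u)\,du ,
\]
where the probability refers to $F$ alone. By \eqref{eq:Tline}, it is
enough to bound $ED(x)$. By \eqref{eq:beta}, $S(0)=0$. As $D$ changes sign
only once on $[0,1)$, from negative to positive, we have
$0\le S(x)\le I_a(1-x^2)^a$.

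Let primes denote derivatives in $\omega$, and put
$j=J\cos\omega=\prod_k\cos(\theta_k^0+\omega)$. Since
$\tan(\theta_k^0+\omega)=t_k/\sqrt\nu$, we have
$j''=j\,(\nu^{-1}\sum_{k\ne l}t_kt_l-m)$. Hence
\[
(J'\cos^2\omega)'=(j''+j)\cos\omega\le J\Delta\cos^2\omega,\qquad
\Delta=\Bigl(\frac1\nu\sum_{k\ne l}t_kt_l-m+1\Bigr)_+ .
\]
Take even parts and integrate from $0$, where $J_e'=0$. With
$d\omega=\sqrt h\,dx/\cos\omega$, $h<1$ and $1-x^2\le\cos^2\omega\le1$,
this yields
\[
\frac{dJ_e}{dx}\le(1-x^2)^{-3/2}\int_0^x(J\Delta)_e(u)\,du,\qquad 0\le x<1.
\]
Integration by parts, Fubini's theorem and \eqref{eq:tail} now give
\begin{align*}
\int_0^1(1-x^2)^{a-1}J_eD\,dx=\int_0^1S\,\frac{dJ_e}{dx}\,dx
&\le I_a\int_0^1(J\Delta)_e(u)\int_u^1(1-x^2)^{a-3/2}dx\,du\\
&\le I_aI_{a-1/2}\int_0^1(1-u^2)^{a-1}(J\Delta)_e(u)\,du .
\end{align*}
By \eqref{eq:J}, this says that $ED\le I_aI_{a-1/2}E\Delta$ on the line.
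Here $I_aI_{a-1/2}=\pi/\{2(\nu-m)\}$. After averaging,
\begin{equation}
\label{eq:Delta}
P_\Sigma(\TG>c)-\pi^*(c)\le\frac{\pi\,E\Delta}{4(\nu-m)} .
\end{equation}
From $\sum_{k\ne l}t_kt_l\le(m-1)\sum_kt_k^2$ and convexity,
$E\Delta\le(m-1)E(m\,\mathrm t_\nu^2/\nu-1)_+$. Inequality \eqref{eq:tail}
with $b=\nu/2$ gives $P(\mathrm t_\nu^2/\nu>u)\le(1+u)^{-\nu/2}$, so
\[
E\Delta\le m(m-1)\int_{1/m}^\infty(1+u)^{-\nu/2}du
=\frac{2m(m-1)}{\nu-2}\Bigl(1+\frac1m\Bigr)^{1-\nu/2}.
\]
Together with \eqref{eq:Delta}, this is the upper bound in
\eqref{eq:general}.

\subsection{The lower bound}
\label{app:lower}

Represent the correlations as $\rho_{kl}=u_k'u_l$ with unit vectors $u_k$.
We may take $Z_k=u_k'\zeta$ and $W_{kl}=(Gu_k)'(Gu_l)$, where the vector
$\zeta$ and the matrix $G$, which has $\nu$ rows, have independent standard
normal entries. Then $\TG$ is the statistic $T_v$ of
Appendix~\ref{app:ref} computed from $(\zeta,G'G)$, with $v$ the solution
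of $u_k'v=|Gu_k|$, $k=1,\dots,m$.

Let $m\ge3$, let $e_1,\dots,e_m$ be the standard basis, and fix a small
$\gamma>0$. Take
\[
u_{1,2}=e_1\cos\gamma\pm e_2\sin\gamma,\quad
u_3=e_1\cos\delta+e_3\sin\delta,\quad
u_k=e_1\cos\gamma+e_k\sin\gamma\ \ (k\ge4).
\]
Only the coordinate $v_3$ depends on $\delta$. As $\delta\downarrow0$,
\[
v_3\sin\delta\to|Ge_1|-\frac{|Gu_1|+|Gu_2|}{2\cos\gamma},
\]
which is almost surely negative by the strict triangle inequality. Hence
$v/|v|\to-e_3$, and $\TG$ converges almost surely to a variable with the
continuous distribution of $T^*$. For $\delta\le\gamma$, all correlations
are at least $\cos2\gamma$. For $m=2$, the lower bound is part of
Result~\ref{res:two}. This completes the proofs of Results~\ref{res:exact}
and~\ref{res:general}. \hfill$\Box$

\section{Proof of the result in Section~\ref{ssec:two}}
\label{app:two}

In the representation of Appendix~\ref{app:lower},
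$\TO=\sqrt\nu\,\zeta'w/|Gw|$ with $w=\sum_ku_k/|Gu_k|$. Conditioning on $G$
gives, for any $m$,
\begin{equation}
\label{eq:Q}
P(\TO>c)=EH(Q),\qquad H(q)=\bar\Phi(c\sqrt q),\qquad
Q=\frac{|Gw|^2}{\nu|w|^2}.
\end{equation}
Let $m=2$ and $\rho=\cos2\gamma$ with $0<\gamma<\pi/2$. Condition on the
eigenvalues $l_1>l_2$ of $G'G$. In its eigenbasis, $u_1$ and $u_2$ have
angles $\omega\pm\gamma$ with $\omega$ uniform, and by reflection we may
take $0<\omega<\pi/2$.

The matrix $(G'G)^{1/2}$ maps the angle $x$ to an angle $\chi(x)$, where
$\chi(0)=0$ and $\chi'(x)=\lambda/\{1-(1-\lambda^2)\sin^2x\}$ with
$\lambda=(l_2/l_1)^{1/2}$. The vector $(G'G)^{1/2}w$ is a sum of two unit
vectors, so its angle is
$\bar\chi=\{\chi(\omega+\gamma)+\chi(\omega-\gamma)\}/2$. This increases
from $0$ to $\pi/2$ as $\omega$ does. It is also strictly increasing in
$\gamma$, because
$\sin^2(\omega+\gamma)-\sin^2(\omega-\gamma)=\sin2\omega\sin2\gamma>0$.
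Since $1/(\nu Q)=\cos^2\bar\chi/l_1+\sin^2\bar\chi/l_2$, it follows that
$Q$ is strictly increasing in $\rho$. This proves the monotonicity.

For the limits, take $u_{1,2}=e_1\cos\gamma\pm e_2\sin\gamma$. As
$\gamma\to0$, $\nu Q\to|Ge_1|^2\sim\chi^2_\nu$. As $\gamma\to\pi/2$, the
direction of $w$ tends to that of $e_1-\beta e_2$, where
$\beta=(Ge_1)'(Ge_2)/|Ge_2|^2$. The residual sum of squares
$|G(e_1-\beta e_2)|^2\sim\chi^2_{\nu-1}$ is independent of
$1/(1+\beta^2)\sim\Beta(\nu/2,1/2)$, which gives \eqref{eq:ref}.

Finally, $\nu Q=(2+2R_{12})s_1^2s_2^2/(s_1^2+s_2^2)$ at $\rho=0$. This is
the product of the independent variables $X=s_1^2+s_2^2$,
$B_1=4s_1^2s_2^2/X^2$ and $B_2=(1+R_{12})/2$, which have the stated
distributions. \hfill$\Box$

\section{Proof of the result in Section~\ref{sec:ols}}
\label{app:ols}

\subsection{Nonnegative correlations}

We may assume that $\nu$ is large. For random variables, $O(\cdot)$ denotes
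a bound in $L^j$ for each of the finitely many $j$ needed, with constants
that do not depend on $m$ or $\Sigma$. Put
\[
N=\sum_kr_k,\quad v=N^{-1/2}\sum_ku_k,\quad a_k=u_k'v=r_kN^{-1/2},\quad
d_k=\frac{\sqrt\nu}{s_k},\quad E_k=\frac{s_k^2}{\nu}-1 .
\]
Then $|v|=1$ and $d_k=1-E_k/2+3E_k^2/8+O(\nu^{-3/2})$. In \eqref{eq:Q},
write $Q=Y/X$ with $X=\nu|w|^2/N$ and $Y=|Gw|^2/N$. Define
$\xi=-\sum_kr_kE_k/N$, $g=Gv$ and $D=|g|^2/\nu-1$. Both $\xi$ and $D$ are
$O(\nu^{-1/2})$. We first show that
\begin{equation}
\label{eq:lin}
X=1+\xi+O(1/\nu),\qquad Y=1+\xi+D+O(1/\nu).
\end{equation}

The first expansion holds because $X=\sum_{k,l}(\rho_{kl}/N)d_kd_l$ is a
convex combination. For the second, we use the Gaussian Poincar\'e
inequality $\|f-Ef\|_j\le C_j\|\,|\nabla f|\,\|_j$ for functions with
values in a Euclidean space. Here $|\cdot|$ is the Hilbert--Schmidt norm,
and $C_j$ does not depend on the dimensions \cite{pisier}. We also use
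\begin{equation}
\label{eq:schur}
\Bigl|\sum_kh_k\otimes u_k\Bigr|^2=\sum_{k,l}\rho_{kl}\langle h_k,h_l\rangle
\le\sum_kr_k|h_k|^2,
\end{equation}
which holds because $\rho_{kl}\ge0$.

Let $n_k=Gu_k/s_k$ and $V=N^{-1/2}\sum_k(n_k-Gu_k/\sqrt\nu)$. Then
$Y=1+D+2\Lambda+|V|^2$ with $\Lambda=g'V/\sqrt\nu$. The derivative of the
$k$th summand of $V$ with respect to $Gu_k$ is
$\{(d_k-1)I-d_kn_kn_k'\}/\sqrt\nu$, whose squared norm is
$\{(\nu-1)(d_k-1)^2+1\}/\nu=O(1/\nu)$. As $EV=0$, \eqref{eq:schur} and the
Poincar\'e inequality give $|V|=O(\nu^{-1/2})$. Differentiation in $G$ also
gives
\[
\nabla\Bigl(\Lambda-\frac\xi2\Bigr)=\frac{V\otimes v}{\sqrt\nu}
+\frac1{\nu\sqrt N}\sum_k
\bigl\{(d_k-1)g-(d_k\,n_k'g-a_ks_k)\,n_k\bigr\}\otimes u_k .
\]
Given $Gu_k$, the variable $n_k'g$ is $N(a_ks_k,1-a_k^2)$, so each vector in
braces has norm $O(1)$. By \eqref{eq:schur} the gradient is $O(1/\nu)$.
Also $E\xi=0$ and $E\Lambda=Es_1/\sqrt\nu-1=O(1/\nu)$. Hence
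$2\Lambda=\xi+O(1/\nu)$, and \eqref{eq:lin} follows.

The mean of a sample correlation is \cite{hotelling}
\[
ER_{kl}=\rho_{kl}\,\frac{2\,\Gamma((\nu+1)/2)^2}{\nu\,\Gamma(\nu/2)^2}\,
{}_2F_1\bigl(\tfrac12,\tfrac12;\tfrac\nu2+1;\rho_{kl}^2\bigr)
=\rho_{kl}\Bigl\{1-\frac{1-\rho_{kl}^2}{2\nu}+O(\nu^{-2})\Bigr\},
\]
while $Ed_kd_l=1+(3+\rho_{kl}^2)/(2\nu)+O(\nu^{-3/2})$. Since
$Y=\sum_{k,l}R_{kl}/N$, we get $E(Y-X)=-2/\nu+O(\nu^{-3/2})$. Moreover,
$ED^2=2/\nu$ and $ED\xi=-2\sum_kr_ka_k^2/(N\nu)=-2\eta/\nu$.

The function $H(y/x)$ is bounded, and its derivatives up to order three are
bounded near $(1,1)$, uniformly in $c$. Its second-order Taylor remainder
at $(1,1)$ is therefore everywhere at most a constant times
$|x-1|^3+|y-1|^3$. With \eqref{eq:lin},
\[
EH(Q)=H(1)+H'(1)\{E(Y-X)-ED\xi\}+\tfrac12H''(1)ED^2+O(\nu^{-3/2}).
\]
In the same way, $P(\mathrm t_\nu>c)=H(1)+\frac12H''(1)ED^2+O(\nu^{-3/2})$.
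As $H'(1)=-c\phi(c)/2$, this proves \eqref{eq:ols}. Finally,
$\sum_kr_k^3\ge N^3/m^2$ gives $\eta\ge N/m^2\ge1/m$, and $N=m$ only under
independence.

\subsection{Arbitrary correlations}

Here $m$ and $c$ are fixed. Let $\mathcal E_\nu=\sqrt\nu\,(G'G/\nu-I)$ and
$\hat w=w/|w|$. Then $\sqrt\nu(Q-1)=\hat w'\mathcal E_\nu\hat w$, and the
norm of $\mathcal E_\nu$ has bounded second moment. So, uniformly over the
correlations,
\begin{equation}
\label{eq:first}
P(\TO>c)=\bar\Phi(c)-\frac{c\,\phi(c)}{2\sqrt\nu}\,
E(\hat w'\mathcal E_\nu\hat w)+O(1/\nu).
\end{equation}
This gives the upper bound.

For the lower bound, fix $\tau>0$, a unit vector $v$, and unit vectors
$f_2,\dots,f_m$ that are orthogonal to $v$ and sum to zero. Take $u_1=-v$
and $u_k=bv+(1-b^2)^{1/2}f_k$ for $k\ge2$, where
$b=(1+\tau/\sqrt\nu)/(m-1)$. Then $\sum_ku_k=\tau v/\sqrt\nu$. The
correlation matrix may be singular. However, $w$ is an analytic function of
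the full-rank matrix $G$ and is nonzero when $G'G=\nu I$, so it is nonzero
almost surely. By \eqref{eq:Q} and bounded convergence, the error rate for
each $\nu$ is thus a limit of error rates for positive definite matrices.

As $\nu\to\infty$, $\mathcal E_\nu$ converges in distribution to a
symmetric Gaussian matrix $\mathcal E$ with
$E\{(x'\mathcal Ey)(u'\mathcal Eu)\}=2(x'u)(y'u)$. Jointly with this,
\[
\nu w\to\tau v+K,\qquad K=-\tfrac12\sum_k(u_k'\mathcal Eu_k)\,u_k,
\]
where the $u_k$ now take their limiting values. The limit is Gaussian with
nonzero mean, so it is nonzero almost surely. By uniform integrability,
$E(\hat w'\mathcal E_\nu\hat w)\to\mu(\tau)=E(w_\tau'\mathcal Ew_\tau)$,
where $w_\tau$ is the unit vector in the direction of $\tau v+K$.

We have $E(v'\mathcal Ev)=0$ and $|w_\tau-v|\le2|K|/\tau$. With
$a_k=u_k'v$, which sum to zero, dominated convergence gives
\[
\lim_{\tau\to\infty}\tau\mu(\tau)=2E\{v'\mathcal E(I-vv')K\}
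=-2\sum_ka_k(1-a_k^2)=2\Bigl\{\frac1{(m-1)^2}-1\Bigr\}<0 .
\]
Choose $\tau$ with $\mu(\tau)<0$. Then \eqref{eq:first} gives the lower
bound. \hfill$\Box$

\end{document}
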